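\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LF}{\mathsf{LF}}

\title{A Short Proof of Optimal-Time RLBWT Construction\\ in BWT-runs Bounded Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The run-length Burrows--Wheeler transform (RLBWT) underlies many indexes for
highly repetitive strings. Nishimoto, Kanda, and Tabei proved that it can be
built online in $O(n+r\log r)$ time and $O(r\log n)$ bits, where $n$ is the
length of the string and $r$ is the number of runs in its BWT. Their proof
maintains a balanced graph under node splits and merges, and it needs a long
case analysis. We give a short proof of the same theorem. Our algorithm
divides the BWT into blocks that are never merged, stores their overlaps with
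their LF-images in one linked list, and balances a block only when the next
character is about to be written in it or beside it. One averaging argument
shows that at most $3r$ blocks are ever created. The algorithm is
deterministic and reads each character once.
\end{abstract}

\noindent\textbf{Keywords:} lossless data compression, Burrows--Wheeler
transform, online algorithms, move structure.

\section{Introduction}

Collections of genomes and of versioned documents are long, but their
Burrows--Wheeler transforms (BWTs)~\cite{BW94} consist of few equal-letter
runs. The run-length encoded BWT (RLBWT) is therefore small, and it supports
fast string queries~\cite{GNP20,NT21}. One would like to build it in time
proportional to the input and in space proportional to the output.

Nishimoto, Kanda, and Tabei~\cite{NKT22} achieved this with their algorithm
\emph{r-comp}. For a string of length $n$ whose BWT has $r$ runs, it takes
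$O(n+r\log r)$ time and $O(r\log n)$ bits of working space. The time is
$O(n)$ whenever $r=O(n/\log n)$. The algorithm is online: it reads the string
from right to left, and a further character can be prepended at any time.

\textbf{Contribution.}
We reprove this theorem, with the same bounds and in the same online model
(Theorems~\ref{thm:space} and~\ref{thm:time}). Like r-comp, our algorithm
divides the BWT into equal-letter blocks and follows their images under the
LF function. Three changes make the proof short.
\begin{enumerate}
\item The end marker $\$$ belongs to no block. Blocks then only grow or get
cut. They are never merged, and nothing is deleted from the search tree.
\item We store the lengths of the overlaps between blocks and images, rather
than the distances between their starting positions. Inserting a character
changes $O(1)$ entries of a single list.
\item We balance only the blocks that touch $\$$. Other blocks may become
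arbitrarily unbalanced, so there is no global balance invariant to restore.
\end{enumerate}
The analysis counts the overlaps in which a block takes part. The average
count is at most four, so at most half of the blocks have eight or more.
Each balancing cut produces one more such block, and only $O(r)$ such blocks
are ever lost. Hence there are $O(r)$ cuts. The only results that we use
without proof are balanced search trees and order maintenance, both of which
r-comp also uses.

\section{Related work}

\begin{table}[t]
\centering\small
\caption{Some RLBWT constructions. Here $\sigma$ is the alphabet size and
$|\mathsf{PFP}|$ is the size of the prefix-free parse with its dictionary.}
\label{tab:related}
\medskip
\begin{tabular}{r||c|c|c}
Method & Time & Working space (bits) & Online\\ \hline
Via the plain BWT~\cite{BCKM20,MNN17} & $O(n)$ & $O(n\log\sigma)$ & no\\
Big-BWT~\cite{BGK19} & $O(n)$ & $O(|\mathsf{PFP}|\log n)$ & no\\
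Dynamic run-length strings~\cite{PP18,OSTIS18} & $O(n\log r)$ & $O(r\log n)$ & yes\\
r-comp~\cite{NKT22} & $O(n+r\log r)$ & $O(r\log n)$ & yes\\ \hline\hline
This paper & $O(n+r\log r)$ & $O(r\log n)$ & yes
\end{tabular}
\end{table}

Table~\ref{tab:related} compares the relevant constructions. Those that first
compute the plain BWT~\cite{BCKM20,MNN17,BGK19} do not work in $O(r)$ words.
Policriti and Prezza~\cite{PP18} reached that space bound by prepending one
character at a time, in $O(\log r)$ time each. Ohno et al.~\cite{OSTIS18}
replaced their rank queries with comparisons of labels in a dynamic list. Our
search tree uses this idea in the form that it takes in~\cite{NKT22}. Keeping
$\$$ outside the stored string, so that runs never merge, is also a known
device; see, e.g., Avnery~\cite{Avn26}.

The closest work is r-comp itself, whose analysis is the only proof of the
theorem that we know. We take from it the division into blocks and the
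distinction between fast and slow updates. In r-comp, $\$$ is a node of the
graph, so nodes are repeatedly split and merged. Each such change requires
new edges and offsets, a repair of a B-tree on selected nodes, and a cascade
of balancing steps. The number of these steps is bounded by carrying an
auxiliary ``$\alpha$-partition'' through every kind of update. Our proof
needs none of these parts.

Balancing by cuts comes from the static \emph{move structure} of Nishimoto
and Tabei~\cite{NT21}. So does the idea of counting the intervals that contain
many boundaries; see the account by Brown, Gagie, and Rossi~\cite{BGR22}.
Lemma~\ref{lem:count} is a dynamic, two-sided version of that count. More
recently, Brown et al.~\cite{BSZL26} balanced a permutation and its inverse
together in $O(r)$ time using linked lists, and Brown and
Langmead~\cite{BL26} obtained constant average query time by capping interval
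lengths. Both results start from a finished permutation. What we add is a
dynamic representation in which the static counting argument survives
insertions, together with the lazy choice of cuts.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:blocks} introduces
blocks and cells, and Section~\ref{sec:list} shows how to store and update
them. Section~\ref{sec:alg} gives the algorithm and its analysis.

\section{Preliminaries}\label{sec:pre}

\paragraph{Basic notation.}
The input $T[1..n]$ is a string over the alphabet $\{1,\dots,n^{O(1)}\}$. It
ends with the smallest character $\$$, which occurs nowhere else. We write
$T_\delta$ for the suffix of length $\delta$ and $\prec$ for lexicographic
order. A \emph{run} is a maximal substring of equal letters. We work on a
word RAM with $\Theta(\log n)$-bit words. Inside $O(\cdot)$, $\log x$ means
$\max\{1,\log_2x\}$.

We use two standard deterministic structures, each taking $O(k)$ words for
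$k$ elements. A \emph{balanced search tree} supports insertion and successor
queries with $O(\log k)$ comparisons and time. An \emph{order maintenance
structure}~\cite{DS87,BCD02} stores a list, and in $O(1)$ amortized time it
inserts an element next to a given one or decides which of two given elements
comes first. Time bounds for single operations below are amortized only in
this respect.

\paragraph{BWT, LF function, and RLBWT.}
At \emph{stage} $\delta$, the \emph{rows} are the strings
$T_1,\dots,T_\delta$, listed in lexicographic order. A row is a string, not
an index, so it keeps its identity from one stage to the next. The first row
is always $T_1=\$$. We call $T_\delta$ the \emph{open} row and the other rows
\emph{closed}. The at most two rows adjacent to the open row are its
\emph{neighbors}.

A closed row $S=T_i$ has the \emph{letter} $L(S)=T[n-i]$. The BWT $L_\delta$
of $T_\delta$ lists the letters of the rows in order, with $\$$ for the open
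row. The RLBWT lists the letter and length of each run of the BWT, and $r$ is
the number of runs of $L_n$.

The \emph{LF function}~\cite{FM00} sends a closed row $S=T_i$ to the row
$\LF(S)=L(S)\,S=T_{i+1}$. It is a bijection from the closed rows to the rows
other than the first. By the definition of lexicographic order,
\begin{equation}\label{eq:lf}
\LF(S)\prec\LF(S')\iff
L(S)<L(S'),\ \text{ or }\ L(S)=L(S')\text{ and }S\prec S'.
\end{equation}
To pass from stage $\delta$ to stage $\delta+1$, we read $c=T[n-\delta]$,
close the open row with letter $c$, and insert the new open row $cT_\delta$.

\section{Blocks and cells}\label{sec:blocks}

We partition the closed rows into $k$ nonempty \emph{blocks}. The rows of a
block must have the same letter and must be consecutive \emph{among the closed
rows}. Thus the open row may lie between two rows of a block without
belonging to it. The \emph{image} of a block $X$ is the set $\LF(X)$. The
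\emph{key order} sorts the blocks by letter and breaks ties by the order of
their rows.

\begin{lemma}\label{lem:image}
The images partition the rows other than the first into intervals of
consecutive rows, which appear in key order. The function $\LF$ sends the
$i$-th row of a block to the $i$-th row of its image.
\end{lemma}
\begin{proof}
Sort the closed rows stably by letter. This keeps each block together and in
order, and it arranges the blocks in key order. By~\eqref{eq:lf}, applying
$\LF$ to the sorted sequence lists all rows but the first in increasing order.
\end{proof}

A \emph{cell} is a nonempty set $\LF(X)\cap Y$, where $X$ and $Y$ are blocks.
The cells partition the closed rows other than the first row. The
\emph{degree} of a block is
\[
\deg X=(\text{number of cells in }X)+(\text{number of cells in }\LF(X)).
\]
A cell that lies in both $X$ and $\LF(X)$ is counted twice.

For example, let $T=\texttt{banana\$}$ and $\delta=6$, and take three blocks
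$A$, $B$, and $C$ as follows.
\begin{center}\small
\begin{tabular}{r|cccccc}
row & \texttt{\$} & \texttt{a\$} & \texttt{ana\$} & \texttt{anana\$} (open)
    & \texttt{na\$} & \texttt{nana\$}\\ \hline
$L_6$ & \texttt{a} & \texttt{n} & \texttt{n} & \texttt{\$} & \texttt{a} & \texttt{a}\\
in the image of & $\bot$ & $A$ & $C$ & $C$ & $B$ & $B$\\
in the block & $A$ & $B$ & $B$ & $\bot$ & $C$ & $C$
\end{tabular}
\end{center}
The cells are $\{\texttt{a\$}\}$, $\{\texttt{ana\$}\}$, and
$\{\texttt{na\$},\texttt{nana\$}\}$. The degrees of $A,B,C$ are $1,3,2$.

\begin{lemma}\label{lem:sum}
There are at most $2k$ cells, and the degrees sum to at most $4k$.
\end{lemma}
\begin{proof}
A cell is the intersection of two intervals of closed rows. Its first row is
therefore the first row of a block or the first closed row of an image, and
there are at most $2k$ such rows. Each cell contributes two to the sum of the
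degrees.
\end{proof}

For $1\le d<|X|$, to \emph{cut} $X$ at $d$ is to replace it with the block
$X'$ of its first $d$ rows and the block $X''$ of its remaining rows. By
Lemma~\ref{lem:image}, $\LF(X')$ consists of the first $d$ rows of $\LF(X)$.
A cut only subdivides cells, so \emph{it does not lower the degree of any
other block}.

Call a block \emph{large} if its degree is at least $8$, and \emph{heavy} if
its degree is at least $17$. For each cell in $X$, take the rank within $X$
of the first row of that cell. Do the same for each cell in $\LF(X)$, with
ranks taken within $\LF(X)$. These $\deg X$ numbers form the multiset of
\emph{offsets} of $X$. A \emph{balancing cut} cuts a heavy block at its
eighth smallest offset.

\begin{lemma}\label{lem:halves}
Let $d$ be the eighth smallest offset of a heavy block $X$. Then at most nine
offsets are at most $d$, we have $d<|X|$, and cutting $X$ at $d$ yields two
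large blocks.
\end{lemma}
\begin{proof}
No offset occurs more than twice, so eight or nine offsets are at most $d$.
At least eight offsets therefore exceed $d$, and in particular $d<|X|$. A
cell with offset at most $d$ has its first row in $X'$ or in $\LF(X')$,
respectively. Since the cut only subdivides cells, each such offset
contributes one to $\deg X'$. In the same way, each offset above $d$
contributes one to $\deg X''$.
\end{proof}

\section{Segment list}\label{sec:list}

\subsection{Dynamic data structures}

The \emph{label} of a row is the pair $(X,Y)$ of blocks such that the row
lies in $\LF(X)$ and in $Y$. The first component is $\bot$ for the first row,
and the second is $\bot$ for the open row. A \emph{segment} is a maximal
interval of rows with the same label. The first row and the open row are
segments by themselves. Every cell is a segment, except that the open row may
separate one cell into two segments. So there are at most $2k+3$ segments by
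Lemma~\ref{lem:sum}. We store the following, in $O(k+1)$ words.
\begin{itemize}
\item A doubly linked list of the segments, each with its label and length,
and a pointer to the segment of the open row.
\item For each block $X$, a record with its letter and with pointers to the
first segment of $X$ and the first segment of $\LF(X)$.
\item An order maintenance structure that lists the blocks in row order.
\item A balanced search tree of the blocks in key order. The previous
structure lets us compare two keys in $O(1)$ time.
\end{itemize}
No absolute row numbers are stored. We access the list in two ways.

\paragraph{Walks.}
To \emph{walk} along $X$ or $\LF(X)$, start at its first segment and follow
the list, adding up lengths. A walk along $X$ skips the open row. The labels
show where each cell begins and where the walk ends, and the sums give the
ranks of the rows. A walk over $j$ cells takes $O(j+1)$ time. In particular,
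we can test in $O(1)$ time whether a block is heavy, by stopping after $17$
cells. If it is not heavy, both complete walks take $O(1)$ time.

\paragraph{Edits.}
An \emph{edit} splits, relabels, or inserts one segment. After $O(1)$ edits,
we join adjacent segments with equal labels and reset the pointers in the
block records. This takes $O(1)$ time: whether a segment is the first of its
block or of its image depends only on its label and on the labels of the two
preceding segments, so only segments near an edit need inspection. Discarded
list nodes are reused. We perform this repair at the end of each operation
below without further mention.

\subsection{Cut operation}

\begin{lemma}\label{lem:cut}
If at most $16$ offsets of $X$ are at most $d$, then $X$ can be cut at $d$ in
$O(\log k)$ time. In particular, a balancing cut takes $O(\log k)$ time.
\end{lemma}
\begin{proof}
Create a record for $X'$, and let $X''$ inherit the record of $X$. Two walks
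find the $O(1)$ segments that hold the first $d$ rows of $X$ and the first $d$
rows of $\LF(X)$. Split the last segment of each walk after the $d$-th row if
necessary. Replace $X$ with $X'$ in the second component of the labels of the
first $d$ rows of $X$, and in the first component for the first $d$ rows of
$\LF(X)$. These are $O(1)$ edits. Finally, insert $X'$ just before $X''$ in
the order maintenance structure, and then insert it into the tree. The
relative order of the old records is unchanged in both.

For a balancing cut, we find $d$ by walking over at most eight cells of $X$
and eight cells of $\LF(X)$. The hypothesis holds by Lemma~\ref{lem:halves}.
\end{proof}

\subsection{Update operation}

The operation $\mathsf{update}(c)$ passes from stage $\delta$ to stage
$\delta+1$, where $c=T[n-\delta]$. It requires that no neighbor of the open
row lie in a heavy block. It first chooses a block $X$ for the open row and
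locates the new row $cT_\delta$, in one of two ways.

\paragraph{Fast update: some neighbor has letter $c$.}
Let $X$ be the block of such a neighbor, and let $j$ be the number of rows of
$X$ that precede the open row. If the preceding neighbor is not in $X$, then
$j=0$; otherwise a walk along $X$ gives $j$. The new row goes immediately
after the $j$-th row of $\LF(X)$, or immediately before its first row if
$j=0$. A walk along $\LF(X)$ finds this place.

\paragraph{Slow update: no neighbor has letter $c$.}
If there are two neighbors and they lie in the same block, walk along that
block to the open row and cut it there. We call this a \emph{forced cut}.
Next, create a record for a new block $X$ with letter $c$. Insert it into the
order maintenance structure after the block of the preceding neighbor (or as
the only element if $\delta=1$), and then into the tree. Let $Z$ be its
successor in the tree. The new row goes immediately before the first row of
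$\LF(Z)$, or at the end of the list if $X$ has no successor.

\medskip
In both cases, we finish by adding the open row to $X$; that is, we set the
second component of its label to $X$. We then insert the new open row, with
label $(X,\bot)$, at the place found, splitting a segment if necessary.

In the example, $c=\texttt{b}$ causes a slow update with no forced cut. The
key order becomes $A,C,X,B$, so \texttt{banana\$} goes before \texttt{na\$},
the first row of $\LF(B)$. The character $c=\texttt{n}$ would instead cause a
fast update with $X=B$ and $j=2$.

\begin{lemma}\label{lem:update}
The update produces a valid block partition and its data structures for stage
$\delta+1$. A fast update takes $O(1)$ time, and a slow update takes
$O(\log k)$ time. Apart from its forced cut, an update lowers no degree.
\end{lemma}
\begin{proof}
When the old open row is closed, it lies between no two rows of a block other
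than $X$. Indeed, such a block would contain both neighbors, so it would be
$X$ in a fast update and would have been cut in a slow update. The row has
the letter of $X$, and it is either adjacent to a row of $X$ or the only row
of $X$. Hence the new partition is valid.

Now apply Lemma~\ref{lem:image} at stage $\delta+1$. In a fast update, the old
open row is the $(j+1)$-th row of $X$. The new row is thus the $(j+1)$-th row
of the interval $\LF(X)$, whose other rows form the nonempty old image. In a
slow update, the new row is the whole image of $X$, so it directly precedes
the next image in key order, or it is last if there is none. In both cases it
is inserted at the right place. No other label changes.

The blocks of the neighbors are read from the segments adjacent to the open
row. They are not heavy, so each walk takes $O(1)$ time and
Lemma~\ref{lem:cut} applies to the forced cut. What remains is $O(1)$ edits
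and, in a slow update, one insertion and one successor query.

Finally, after the forced cut, blocks and images only gain rows. Every
nonempty intersection stays nonempty, so no degree decreases.
\end{proof}

\section{Construction algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} gives the whole construction. The inner loop ends,
because each cut adds a block and there are fewer than $\delta$ blocks. When
it ends, the requirement of $\mathsf{update}$ holds. By
Lemmas~\ref{lem:cut} and~\ref{lem:update}, the list represents $L_\delta$ at
every stage: a closed segment has the letter of its block, and the open row
has the letter $\$$. One scan of the list, joining equal letters, outputs the
RLBWT in $O(k+1)$ time.

\begin{algorithm}[ht]
\caption{Online construction of the RLBWT of $T$.}\label{alg:main}
\begin{algorithmic}[1]
\State Start with no blocks and one segment of length $1$ with label $(\bot,\bot)$
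\For{$\delta=1,2,\dots,n-1$}
  \While{a neighbor of the open row lies in a heavy block $X$}
    \State Apply a balancing cut to $X$
  \EndWhile
  \State Read $c=T[n-\delta]$ and perform $\mathsf{update}(c)$
\EndFor
\State Scan the segment list and output the RLBWT
\end{algorithmic}
\end{algorithm}

\subsection{Space and time complexities}

Both bounds follow from one count.

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:main} creates at most $3r$ blocks.
\end{lemma}
\begin{proof}
Suppose that it performs $s$ slow updates, $f$ forced cuts, and $b$ balancing
cuts. Then $f\le s$, and the final number of blocks is $k=s+f+b$.

Consider the BWT with $\$$ deleted. It is initially empty, and each update
inserts $c$ into it at the position of the open row. A fast update leaves the
number of runs unchanged. A slow update creates a new run, and if it makes a
forced cut, then it also splits an old run in two. The final string has at
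most $r$ runs, so
\[
s+f\le r .
\]

Next, count the large blocks. Cuts and updates never lower the degree of a
block that is not being cut. A balancing cut replaces one large block with two
(Lemma~\ref{lem:halves}), and a forced cut destroys at most one. At the end
there are therefore at least $b-f$ large blocks. Lemma~\ref{lem:sum} gives
\[
8(b-f)\le 4k=4(s+f+b).
\]
Hence $b\le s+3f\le 2(s+f)\le 2r$, and $k\le 3r$.
\end{proof}

\textbf{Space complexity.}
The data structures take $O(k+1)$ words, and $k$ never decreases. No character
of $T$ is needed again after its update. Lemma~\ref{lem:count} thus gives the
following.

\begin{theorem}\label{thm:space}
Algorithm~\ref{alg:main} uses $O(r\log n)$ bits of working space.
\end{theorem}

\textbf{Time complexity.}
Every operation either takes constant time or creates a block.

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} computes the RLBWT of $T$ in $O(n+r\log r)$ time.
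This is $O(n)$ if $r=O(n/\log n)$.
\end{theorem}
\begin{proof}
Correctness was shown above. Each balancing cut and each slow update creates
a block, so there are at most $3r$ of them by Lemma~\ref{lem:count}. Each
takes $O(\log r)$ time by Lemmas~\ref{lem:cut} and~\ref{lem:update}. There are
fewer than $n$ fast updates and at most $n+3r$ tests of the inner loop, and
each takes $O(1)$ time. The output takes $O(r)$ time.
\end{proof}

The algorithm never looks ahead: on reaching stage $\delta$, it has done
exactly what it would do on the input $T_\delta$. Both theorems therefore hold
for every suffix read so far, with that suffix's length and number of runs. In
particular, a character is prepended in $O(1+(r\log r)/n)$ amortized time, as
in~\cite{NKT22}.

\section{Conclusion}

We gave a short proof that the RLBWT can be built online in $O(n+r\log r)$
time and $O(r\log n)$ bits. Once $\$$ is excluded from the blocks, the degree
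of a block cannot decrease until that block is cut, and the counting argument
for static move structures carries over. Unlike r-comp, our structure is
balanced only around $\$$, which is all that the construction needs. We have
not implemented the algorithm, and its practical performance remains to be
measured.

\end{document}
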